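\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}[section]
  \newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
  \newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
  \newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand\Re{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[A short proof of the asymptotic Gauss--Lucas theorem]{A short proof of the asymptotic Gauss--Lucas theorem for random polynomials with i.i.d.\ roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ be a polynomial whose $n$ roots are drawn independently from a radially symmetric law on the unit disk, with radial density of order $(1-r)^\alpha$ at the edge. For $\alpha>-0.095$, O'Rourke and Williams proved that the largest critical point of $p_n$ is close to $1-n^{-1}$ times the largest root, with Gaussian or stable fluctuations. We give a short, elementary proof, based on a deterministic criterion for locating the largest critical point and a single moment estimate. The proof covers all $\alpha>1/\sqrt2-1\approx-0.293$, and we show that the theorem is false for every other $\alpha>-1$.
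\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Gauss--Lucas theorem, any disk that contains the roots of a non-constant polynomial $p$ also contains its \emph{critical points}, the zeros of $p'$. When the roots are random, one can ask how much smaller a disk suffices for the critical points. We study this question for
\[
	p_n(z):=\prod_{j=1}^n(z-X_j),
\]
where $X_1,X_2,\ldots$ are independent and identically distributed (i.i.d.) with law $\mu$.

The empirical measure of the critical points of $p_n$ converges to $\mu$. Pemantle and Rivin \cite{PR} proved this under an energy condition, and Kabluchko \cite{K} removed the condition; see \cite{J,O,Z} for recent results on higher derivatives. On a finer scale, a typical root has a critical point at distance of order $1/n$ \cite{H,OW1}, whose fluctuations were found in \cite{KS,OW2}. O'Rourke and Williams \cite{OW} treated the extreme roots. Their main theorem locates the largest critical point and identifies its limiting fluctuations.

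The purpose of this note is to prove that theorem by a much shorter argument, which also finds the exact range in which it holds. The two proofs are compared in Section \ref{sec:results}.

\subsection{Outline}
Section \ref{sec:results} states the results. Section \ref{sec:proof} proves the main theorem, and Section \ref{sec:sharp} shows that its range cannot be enlarged. Two integral computations are carried out in Appendix \ref{sec:appendix}.

\subsection{Notation}
All asymptotics are as $n\to\infty$. We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$ for a deterministic constant $C$ that may depend on $\mu$ and on other fixed parameters. We write $A_n=O_\P(B_n)$ if $A_n/B_n$ is tight, and $A_n=o_\P(B_n)$ if $A_n/B_n\to0$ in probability. \emph{With high probability} means with probability $1-o(1)$. The imaginary unit is $\I$, and $\ip{t}{z}:=\Re(\bar tz)$.

The roots of $p_n$ in order of decreasing modulus are $X_{(1)},\ldots,X_{(n)}$. We put $R:=|X_{(1)}|$, and $W$ denotes a critical point of maximal modulus.

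\section{Main results}\label{sec:results}

We work under the hypothesis of \cite{OW}.

\begin{assumption}\label{ass}
The probability measure $\mu$ is radially symmetric and supported on the closed unit disk. It has a density $f_\mu$ on an annulus $1-\eps\le|z|\le1$, and there are $\alpha>-1$ and $c_\mu,C_\mu>0$ such that the radial density $f(r):=2\pi rf_\mu(r)$ satisfies
\[
	c_\mu(1-r)^\alpha\le f(r)\le C_\mu(1-r)^\alpha,\qquad 1-\eps\le r<1.
\]
\end{assumption}

\begin{remark}
We may and do take $0<\eps\le1/2$. Put $F(r):=\P(|X_1|\le r)$ and $h:=\min\{1,1+\alpha\}$. Integrating the upper and lower bounds on $f$ gives
\begin{align}
	F(r')-F(r)&\ll(r'-r)^h, && 1-\eps\le r\le r',\label{eq:holder}\\
	\P(1-R>s)=F(1-s)^n&\le\exp\Big(-\frac{c_\mu ns^{1+\alpha}}{1+\alpha}\Big), && 0<s<\eps.\label{eq:top}
\end{align}
In particular, $R\to1$ in probability.
\end{remark}

When $\alpha\le0$, statements about fluctuations also require the existence of
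\begin{equation}\label{eq:kappa}
	\kappa:=\lim_{r\to1^-}\frac{f(r)}{2\pi(1-r)^\alpha}.
\end{equation}
We define a scale $b_n$ and a centered complex random variable $\mathcal L$ as follows.
\begin{itemize}
\item If $\alpha>0$, then $b_n:=\sqrt n$, and $\mathcal L$ is Gaussian with the same covariance matrix as $X_1/(1-X_1)$. Its real and imaginary parts are uncorrelated, because $\mu$ is invariant under conjugation.
\item If $\alpha=0$, then $b_n:=\sqrt{n\log n}$, and the real and imaginary parts of $\mathcal L$ are independent Gaussians of variance $\pi\kappa/4$.
\item If $\alpha<0$, then $b_n:=n^{1/(2+\alpha)}$, and $\mathcal L$ is the $(2+\alpha)$-stable variable with
\begin{equation}\label{eq:stable}
	\E e^{\I\ip{t}{\mathcal L}}=\exp\Big(\kappa\int_{-\pi/2}^{\pi/2}\int_0^\infty\psi_t(\rho e^{\I\theta})\,\frac{d\rho}{\rho^{3+\alpha}}\,(\cos\theta)^\alpha\,d\theta\Big),
\end{equation}
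where $\psi_t(z):=e^{\I\ip tz}-1-\I\ip tz$. Its spectral measure is thus proportional to $(\cos\theta)^\alpha\,d\theta$ on $|\theta|<\pi/2$.
\end{itemize}
Finally, set $\alpha_*:=1/\sqrt2-1$. This number enters through the equivalence
\begin{equation}\label{eq:threshold}
	\alpha>\alpha_*\iff 2h^2>1\iff\frac1{1+h}+\frac1h<2.
\end{equation}

\begin{theorem}[Location and fluctuations of the largest critical point]\label{thm:main}
Let $\mu$ satisfy Assumption \ref{ass} with $\alpha>\alpha_*$. There is a deterministic sequence $\eta_n=o(n^{-1})$ such that, with high probability, every critical point of $p_n$ has modulus at most
\begin{equation}\label{eq:radius}
	|X_{(1)}|(1-n^{-1})+\eta_n<1-n^{-1}.
\end{equation}
If, in addition, the limit \eqref{eq:kappa} exists in the case $\alpha\le0$, then
\begin{equation}\label{eq:limit}
	\frac{n^2}{b_n}\,e^{-\I\arg X_{(1)}}\Big(W-X_{(1)}(1-n^{-1})\Big)\longrightarrow\mathcal L
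\end{equation}
in distribution.
\end{theorem}

For $\alpha>-0.095$ this is the main result of O'Rourke and Williams \cite[Theorem 2.4]{OW}. For $\alpha=0$ that theorem prints the scaling factor as $n^{3/2}/\log n$. This is a misprint for $n^{3/2}/\sqrt{\log n}$, the factor in their Theorem 2.6, from which it is deduced.

It is conjectured in \cite{OW} that the results there extend to all $\alpha>-1$. For the main theorem, Theorem \ref{thm:main} confirms this above $\alpha_*$, and the next result disproves it in the remaining range.

\begin{theorem}[Failure when $\alpha\le\alpha_*$]\label{thm:sharp}
Let $\mu$ satisfy Assumption \ref{ass} with $-1<\alpha\le\alpha_*$, and suppose the limit \eqref{eq:kappa} exists. Then
\[
	\liminf_{n\to\infty}\P\big(|W|>1-n^{-1}\big)>0,
\]
so the first assertion of Theorem \ref{thm:main} fails.
\end{theorem}

We now compare our argument with that of \cite{OW}, the only earlier proof we know. There, the empirical Cauchy--Stieltjes transform is approximated uniformly on an annulus, by means of nets, separation estimates for the roots, and Lipschitz bounds. A pairing theorem from \cite{OW2} is then applied, with four different choices of parameters. That route also yields pairing throughout an annulus, with rates, and joint limit laws for several critical points \cite[Theorems 2.5--2.7]{OW}. We neither use nor reprove those further statements.

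Our main observation is that no uniform approximation is needed. In the real part of the equation $Wp_n'(W)/p_n(W)=0$, all roots of modulus at most $|W|$ contribute with the same sign, wherever they lie. This reduces the problem to sums evaluated \emph{at the roots}. Conditionally on the root in question these are sums of i.i.d.\ terms, and one weighted moment bound controls all of them at once. The three regimes of $\alpha$ are treated together until the limit law is computed.

Several ingredients are borrowed. Pairing an isolated root with a critical point by expanding the logarithmic derivative is the approach of \cite{H,KS,OW2}, and Lemma \ref{lem:local} is a variant of \cite[Theorem 3.1]{OW2}. The Poisson kernel identity \eqref{eq:poisson} is classical in the geometry of polynomials; see \cite{RS}. Steinerberger \cite{St} combined a lower bound on the field of the inner roots with Rouch\'e's theorem to locate critical points near roots lying outside a fixed convex set. The case $\alpha=0$ of Lemma \ref{lem:clt} is a boundary version of a central limit theorem in \cite{KS,OW2}. Apart from textbook facts, the only result we quote is the von Bahr--Esseen inequality \cite{vBE}: for independent centered real random variables $\xi_j$,
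\begin{equation}\label{eq:vbe}
	\E\Big|\sum_j\xi_j\Big|^q\le2\sum_j\E|\xi_j|^q,\qquad 1\le q\le2.
\end{equation}

\section{Proof of results when \texorpdfstring{$\alpha>\alpha_*$}{alpha > alpha*}}\label{sec:proof}

\subsection{Heuristic overview}
A root $X_i$ near the edge has a critical point close to $X_i(1-n^{-1}+n^{-2}S_i)$, where $S_i$ is a sum over the other roots. For the largest roots, $S_i$ has size about $n^{1/(1+h)}$, while the gaps between their moduli have size at least about $n^{-1/h}$. The critical point next to $X_{(1)}$ should therefore be the largest one when $n^{-2+1/(1+h)}$ is much smaller than $n^{-1/h}$, which is condition \eqref{eq:threshold}. To turn this into a proof, we must also exclude large critical points that are not next to any root. This is done in Lemma \ref{lem:global}.

\subsection{A deterministic criterion locates the largest critical point}
Let $p(z)=\prod_{j=1}^n(z-x_j)$ with $n\ge8$. For a simple nonzero root $x_i$, define
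\[
	a_{ij}:=\frac{x_i}{x_i-x_j},\qquad S_i:=\sum_{j\ne i}a_{ij}-n,\qquad Q_i:=|S_i|+\Big(\sum_{j\ne i}|a_{ij}|^2\Big)^{1/2}.
\]
For any other root, put $Q_i:=\infty$.

\begin{lemma}[Pairing]\label{lem:local}
If $Q_i\le n/8$, then $p$ has exactly one critical point $w_i$ with $|w_i-x_i|\le4|x_i|/n$. Moreover,
\begin{equation}\label{eq:local}
	w_i=x_i\Big(1-\frac1n+\frac{Z_i}{n^2}\Big),\quad\text{where}\quad|Z_i-S_i|\le\frac{24Q_i^2}{n}\quad\text{and}\quad|Z_i|\le4Q_i.
\end{equation}
\end{lemma}

\begin{proof}
The simple root $x_i$ is not a critical point. The other points of the disk in question are $w=x_i(1-1/\zeta)$ with $|\zeta|\ge n/4$. For such $\zeta$ we have $|\zeta-a_{ij}|\ge n/8$, so $w$ is not a root. Since $x_i/(w-x_j)=a_{ij}\zeta/(\zeta-a_{ij})$ for $j\ne i$,
\[
	x_i\frac{p'(w)}{p(w)}=n-\zeta+S_i+g(\zeta),\qquad g(\zeta):=\sum_{j\ne i}\frac{a_{ij}^2}{\zeta-a_{ij}}.
\]
Here $|g(\zeta)|\le8Q_i^2/n\le Q_i$, so $|S_i+g(\zeta)|\le2Q_i\le n/4$. Every zero therefore satisfies $|\zeta-n|\le2Q_i$, and Rouch\'e's theorem on the circle $|\zeta-n|=n/2$ shows that there is exactly one. At this zero,
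\[
	Z_i=n^2\Big(\frac1n-\frac1\zeta\Big)=(\zeta-n)-\frac{(\zeta-n)^2}{\zeta}=S_i+g(\zeta)-\frac{(\zeta-n)^2}{\zeta}.
\]
Hence $|Z_i-S_i|\le(8+16)Q_i^2/n\le3Q_i$.
\end{proof}

\begin{lemma}[The largest critical point]\label{lem:global}
Suppose $x_1$ is a root of maximal modulus, $Q_1\le n/8$, and
\begin{equation}\label{eq:criterion}
	Q_1+Q_i\le\frac{n^2}{16}\Big(1-\frac{|x_i|}{|x_1|}\Big)\quad\text{for all $i\ne1$ with }\frac{|x_i|}{|x_1|}\ge1-\frac2n.
\end{equation}
Then $w_1$ is the only critical point of $p$ of maximal modulus.
\end{lemma}

\begin{proof}
The $a_{ij}$ are invariant under scaling, so assume $|x_1|=1$. Every root with $|x_i|\ge1-2/n$ has $Q_i\le n/8$, and in particular is simple. Let $W$ be a critical point of maximal modulus. By \eqref{eq:local},
\begin{equation}\label{eq:lower}
	|W|\ge|w_1|\ge1-\frac1n-\frac{4Q_1}{n^2}\ge1-\frac2n.
\end{equation}
Thus $W$ is not a root, and $\sum_jW/(W-x_j)=0$. Let $J:=\{j:|x_j|>|W|\}$. Summing the identity
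\begin{equation}\label{eq:poisson}
	2\Re\frac{W}{W-x_j}=1-\frac{|x_j|^2-|W|^2}{|W-x_j|^2}
\end{equation}
over $j$, and using $1-|W|^2\le4/n$, we obtain
\begin{equation}\label{eq:key}
	n=\sum_{j=1}^n\frac{|x_j|^2-|W|^2}{|W-x_j|^2}\le\frac4n\sum_{j\in J}\frac1{|W-x_j|^2}.
\end{equation}
In particular $J$ is not empty. Choose $i\in J$ minimizing $|W-x_i|$. Then $Q_i\le n/8$, $|x_i|^2\ge1/2$, and $|W-x_j|\ge|x_i-x_j|/2$ for all $j\in J$. Multiplying \eqref{eq:key} by $n|x_i|^2/4$ gives
\[
	\frac{n^2}{8}\le\frac{|x_i|^2}{|W-x_i|^2}+4\sum_{j\ne i}|a_{ij}|^2\le\frac{|x_i|^2}{|W-x_i|^2}+\frac{n^2}{16}.
\]
So $|W-x_i|\le4|x_i|/n$, which means that $W=w_i$. By \eqref{eq:local}, $|W|\le|x_i|(1-1/n)+4Q_i/n^2$, and comparison with \eqref{eq:lower} yields
\[
	\Big(1-\frac1n\Big)(1-|x_i|)\le\frac{4(Q_1+Q_i)}{n^2}.
\]
As $Q_1>0$, this contradicts \eqref{eq:criterion} unless $i=1$.
\end{proof}

\subsection{One moment bound controls all roots near the edge}
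From now on $p=p_n$, and a subscript $(k)$ refers to the root $X_{(k)}$. In this subsection and the next, $\alpha>-1$ is arbitrary. Fix $q\in(1,1+h)$ so close to $1+h$ that
\begin{equation}\label{eq:q}
	\frac2q-1<\frac1{1+h},\qquad\text{and}\qquad\frac1q+\frac1h<2\quad\text{if }\alpha>\alpha_*.
\end{equation}
The second condition can be met because of \eqref{eq:threshold}.

We realize the moduli as $|X_i|=F^{-1}(1-u_i/n)$, where $F^{-1}$ is the quantile function and $u_1,\ldots,u_n$ are i.i.d.\ uniform on $[0,n]$. Ties between moduli are broken so that $u_{(1)}<\cdots<u_{(n)}$. Both $u_{(1)}$ and $u_{(2)}-u_{(1)}$ converge in distribution to a standard exponential variable. For roots in the annulus $\mathbb A:=\{z:1-\eps/2\le|z|\le1\}$ we have $u_i=n(1-F(|X_i|))$.

\begin{lemma}\label{lem:moment}
Let $M_n:=\max\{Q_i/(1+u_i):X_i\in\mathbb A\}$, with $\max\emptyset:=0$. Then $M_n=O_\P(n^{1/q})$. In particular, $Q_{(1)}=O_\P(n^{1/q})$.
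\end{lemma}

\begin{proof}
Condition on the value of $X_i\in\mathbb A$. The $a_{ij}$, $j\ne i$, are then i.i.d. By Lemma \ref{lem:integrals}, they have mean $1-u_i/n$ and uniformly bounded $q$th moment. Hence $|\E[S_i\mid X_i]|\le1+u_i$, and $Q_i\le1+u_i+D_i$, where
\[
	D_i:=\big|S_i-\E[S_i\mid X_i]\big|+\Big(\sum_{j\ne i}|a_{ij}|^2\Big)^{1/2}.
\]
Apply \eqref{eq:vbe} to the real and imaginary parts of the first term, and use $(\sum_j|a_{ij}|^2)^{q/2}\le\sum_j|a_{ij}|^q$ for the second. This gives $\E[D_i^q\mid X_i]\ll n$. Therefore
\[
	\E\sum_{i:\,X_i\in\mathbb A}\Big(\frac{D_i}{1+u_i}\Big)^q\ll n\sum_{i=1}^n\E(1+u_i)^{-q}=n\int_0^n\frac{du}{(1+u)^q}\ll n.
\]
Thus $\E M_n^q\ll n$, and the lemma follows from Markov's inequality.
\end{proof}

\subsection{Fluctuations of the critical point paired with the largest root}
By Lemma \ref{lem:moment}, with high probability $Q_{(1)}\le n/8$, so that Lemma \ref{lem:local} defines $w_{(1)}$ and $Z_{(1)}$. On the exceptional event, set $Z_{(1)}:=0$.

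\begin{lemma}\label{lem:fluct}
Suppose the limit \eqref{eq:kappa} exists if $\alpha\le0$. Then $Z_{(1)}/b_n\to\mathcal L$ in distribution. The same holds conditionally on any events $E_n$ that are determined by $R$ and satisfy $\liminf\P(E_n)>0$.
\end{lemma}

\begin{proof}
Let
\[
	T_n:=S_{(1)}+1=\sum_{k=2}^n\frac{X_{(k)}}{X_{(1)}-X_{(k)}}.
\]
By \eqref{eq:local} and Lemma \ref{lem:moment}, $Z_{(1)}-T_n=O_\P(1+n^{2/q-1})$. This is $o_\P(b_n)$ by \eqref{eq:q}, since $b_n\ge n^{1/(1+h)}$. So it suffices to treat $T_n$.

Given $X_{(1)}$ with $R>1-\eps$, the other $n-1$ roots, taken in their original order, are i.i.d.\ with law $\mu(\,\cdot\mid|x|<R)$. This law is rotation invariant, so given $R$, the variable $T_n$ is distributed as the sum in Lemma \ref{lem:clt}. By \eqref{eq:top}, $R$ lies in the range allowed in that lemma with high probability. The lemma applies to every sequence of radii in this range, so for each $t$ the convergence of characteristic functions is uniform over the range. Hence
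\[
	\E\big[e^{\I\ip{t}{T_n/b_n}}\bigm|R\big]\longrightarrow\E e^{\I\ip t{\mathcal L}}
\]
in probability, and thus in $L^1$. Averaging over the whole space, or over $E_n$, proves both claims.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}
Let $\alpha>\alpha_*$. We verify \eqref{eq:criterion}. With high probability, all roots of modulus at least $R(1-2/n)$ lie in $\mathbb A$. Since $h\le1$, the function $u\mapsto(1+u)/(u-u_{(1)})^{1/h}$ is decreasing for $u>u_{(1)}$. Its value $K_n$ at $u_{(2)}$ is $O_\P(1)$. By \eqref{eq:holder}, for all $k\ge2$ with $X_{(k)}\in\mathbb A$,
\begin{align*}
	Q_{(1)}+Q_{(k)}\le2M_n(1+u_{(k)})&\le2M_nK_n\,(u_{(k)}-u_{(1)})^{1/h}\\
	&\ll M_nK_n\,n^{1/h}\,\big(R-|X_{(k)}|\big).
\end{align*}
The factor $M_nK_nn^{1/h}$ does not depend on $k$, and it is $O_\P(n^{1/q+1/h})=o_\P(n^2)$ by Lemma \ref{lem:moment} and \eqref{eq:q}. Since $R\le1$, condition \eqref{eq:criterion} holds with high probability. By Lemma \ref{lem:global}, with high probability,
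\begin{equation}\label{eq:W}
	W=w_{(1)}=X_{(1)}\Big(1-\frac1n+\frac{Z_{(1)}}{n^2}\Big).
\end{equation}
On this event the left side of \eqref{eq:limit} equals $RZ_{(1)}/b_n$, so \eqref{eq:limit} follows from Lemma \ref{lem:fluct}.

For \eqref{eq:radius}, take $\eta_n:=n^{-\gamma}$ with $1/h<\gamma<2-1/q$. Then $\eta_n=o(n^{-1})$. Since $|Z_{(1)}|\le4Q_{(1)}=O_\P(n^{1/q})$, equation \eqref{eq:W} gives $|W|\le R(1-n^{-1})+\eta_n$ with high probability. Finally, $(u_{(1)}/n)^{1/h}\ll1-R$ by \eqref{eq:holder}. Hence $1-R>2\eta_n$ with high probability, which gives the strict inequality in \eqref{eq:radius}. \qed

\section{Proof of results when \texorpdfstring{$\alpha\le\alpha_*$}{alpha <= alpha*}}\label{sec:sharp}

In this range the fluctuations of $w_{(1)}$ are at least as large as the distance from $X_{(1)}$ to the unit circle.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Put $\tau:=b_n/n^2$ and $E_n:=\{R\ge1-\tau\}$. By \eqref{eq:threshold}, $\tau\ge n^{-1/(1+\alpha)}$, so \eqref{eq:top} gives $\liminf\P(E_n)>0$. The variable $\Re\mathcal L$ is nondegenerate and stable with index in $(1,2)$, so its support is the whole real line. By Lemma \ref{lem:fluct}, the event $E_n\cap\{\Re Z_{(1)}>2b_n\}$ has probability bounded away from zero for large $n$. On this event, once $\tau\le1/2$, equation \eqref{eq:local} gives
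\[
	|W|\ge|w_{(1)}|\ge(1-\tau)\Big(1-\frac1n+2\tau\Big)>1-\frac1n.\qedhere
\]
\end{proof}

\appendix

\section{Auxiliary computations}\label{sec:appendix}

Throughout the appendix, $\mu$ satisfies Assumption \ref{ass} with any $\alpha>-1$.

\begin{lemma}[Mean and moments]\label{lem:integrals}
Fix $1\le q<1+h$. Uniformly for $1-\eps/2\le|z|\le1$,
\[
	\E|z-X_1|^{-q}\ll1\qquad\text{and}\qquad\E\frac{z}{z-X_1}=F(|z|).
\]
\end{lemma}

\begin{proof}
For $\rho<\eps/2$, the disk of radius $\rho$ about $z$ lies in the intersection of a sector of angle $O(\rho)$ with an annulus of width $2\rho$. Radial symmetry and \eqref{eq:holder} give $\P(|z-X_1|<\rho)\ll\rho^{1+h}$, and the first claim follows by integration. For the second, expansion in a geometric series shows that
\begin{equation}\label{eq:circle}
	\frac1{2\pi}\int_{-\pi}^{\pi}\frac{z\,d\theta}{z-re^{\I\theta}}=\begin{cases}1&\text{if }r<|z|,\\0&\text{if }r>|z|,\end{cases}
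\end{equation}
and we average over $r=|X_1|$.
\end{proof}

\begin{lemma}[Gaussian and stable limits]\label{lem:clt}
Suppose the limit \eqref{eq:kappa} exists if $\alpha\le0$. Let $r_n$ be deterministic with $0\le1-r_n\le(n^{-1}\log n)^{1/(1+\alpha)}$, and let $Y_1,\ldots,Y_{n-1}$ be i.i.d.\ with law $\mu(\,\cdot\mid|x|<r_n)$. Then
\[
	\frac1{b_n}\sum_{j=1}^{n-1}\frac{Y_j}{r_n-Y_j}\longrightarrow\mathcal L\quad\text{in distribution.}
\]
\end{lemma}

The stable variable $\mathcal H_{2+\alpha}$ of \cite{OW} is the limit of these sums for $r_n=1$, so it has the same law as our $\mathcal L$.

\begin{proof}
Fix $t\in\C$, and abbreviate $r=r_n$, $d=1-r_n$, $b=b_n$, $\psi=\psi_t$. The summands are centered by \eqref{eq:circle}. The characteristic function at $t$ is therefore
\[
	\Big(1+\frac{I_n}{nF(r)}\Big)^{n-1},\qquad\text{where}\quad I_n:=n\int_{|x|<r}\psi\Big(\frac{x}{b(r-x)}\Big)\,d\mu(x).
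\]
Since $F(r)\to1$, it suffices to show that $I_n$ converges to the characteristic exponent of $\mathcal L$. We use the bounds $\psi(z)\ll\min\{|z|,|z|^2\}$ and $\psi(z)=-\frac12\ip tz^2+O(|z|^3)$.

\smallskip
\textbf{Case I: $\alpha>0$.} Where $|r-x|<d$ we have $f_\mu\ll d^\alpha$. This region contributes
\[
	\ll nd^\alpha\int_0^1\min\{(b\rho)^{-1},(b\rho)^{-2}\}\,\rho\,d\rho\ll d^\alpha\log n\to0.
\]
Elsewhere $|1-x|\le2|r-x|$, so the integrand, including the factor $n$, is $O(|1-x|^{-2})$. This bound is $\mu$-integrable, because $f_\mu(x)\ll|1-x|^\alpha$ near $1$. By dominated convergence,
\[
	I_n\to-\frac12\,\E\ip{t}{\frac{X_1}{1-X_1}}^2.
\]

\smallskip
\textbf{Case II: $\alpha=0$.} Write $x=r-\rho e^{\I\theta}$, so that $|x|<r$ means $\rho<2r\cos\theta$. The density $f_\mu$ is bounded near the unit circle. Hence the region $\rho<n^{-1/2}$ contributes $O(\sqrt n/b)=o(1)$, by $\psi(z)\ll|z|$. The region $\rho>1/\log n$ contributes $O(nb^{-2}\log\log n)=o(1)$, by $\psi(z)\ll|z|^2$. Uniformly in the remaining region, $x\to1$, $f_\mu(x)\to\kappa$, $b\rho\to\infty$, and the range of $\theta$ tends to $(-\pi/2,\pi/2)$. Therefore
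\[
	I_n=-\frac{\kappa}{2\log n}\int_{n^{-1/2}}^{1/\log n}\frac{d\rho}{\rho}\int_{-\pi/2}^{\pi/2}\big\langle t,e^{-\I\theta}\big\rangle^2\,d\theta+o(1)\to-\frac{\pi\kappa}{8}|t|^2.
\]

\smallskip
\textbf{Case III: $\alpha<0$.} Here $n=b^{2+\alpha}$ and $bd\to0$. The disk $|x|\le1-\eps$ contributes $O(n/b^2)=o(1)$. On the rest, substitute
\[
	x=(r-s/b)\,e^{-\I y/b},\qquad 0<s<b(\eps-d),\quad|y|<\pi b,
\]
and put $v:=s+\I y$. Then $n\,d\mu(x)=(2\pi)^{-1}b^\alpha f(1-d-s/b)\,ds\,dy$. This density tends pointwise to $\kappa s^\alpha$, and it is $\ll(bd+s)^\alpha\le s^\alpha$. Also $x\to1$ and $b(r-x)\to v$ pointwise, while
\[
	|v|^2\ll s^2+4b^2r|x|\sin^2\frac{y}{2b}=|b(r-x)|^2.
\]
The integrand is thus dominated by a multiple of $\min\{|v|^{-1},|v|^{-2}\}\,s^\alpha$. In polar coordinates one sees that this is integrable over the half-plane $s>0$, because $-1<\alpha<0$. By dominated convergence,
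\[
	I_n\to\kappa\int_{-\infty}^\infty\int_0^\infty\psi(1/v)\,s^\alpha\,ds\,dy.
\]
With $1/v=\rho e^{\I\theta}$ we have $s=\rho^{-1}\cos\theta$ and $ds\,dy=\rho^{-3}\,d\rho\,d\theta$, so the limit is the exponent in \eqref{eq:stable}.
\end{proof}

\end{document}
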